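# Square roots suffice: a short proof that the *R*-matrix action converges at roots of 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavarini showed that the formal *R*-matrix action on an unrestricted quantum group at an odd $\ell$-th root of 1 becomes birational after extracting $2\ell$-th roots, and that square roots suffice on the dual Poisson group $H$. We give a short proof, uniform in the type of $\mathfrak g$, in two steps. First we specialize the action by taking logarithms. Then we deduce convergence from one matrix entry of the Yang–Baxter equation, using that the coproduct and one copy of the torus generate the tensor square. The result is sharper: $\operatorname{rank}\mathfrak g$ square roots of regular functions on $H\times H$ suffice for the whole quantum group. We also make the coverings precise. The action is an isomorphism between two finite coverings, and an automorphism of a tower of double coverings. In general it cannot be an automorphism of a single finite covering.

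## § 1 Definitions

**1.1 Cartan data.** Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $n$, with simple roots $\alpha_i$, fundamental weights $\omega_i$, positive roots $\Phi^+$, root lattice $Q$ and weight lattice $P$. Normalize the invariant form so that short roots have square length 2. Put $d_\alpha=(\alpha|\alpha)/2$, $q_\alpha=q^{d_\alpha}$ and $d_i=d_{\alpha_i}$.

Fix a lattice $Q\subseteq M\subseteq P$ and a basis $\lambda_1,\dots,\lambda_n$ of $M$ consisting of dominant weights. For $M=P$ take $\lambda_i=\omega_i$. In general, complete a primitive strictly dominant $\lambda_1\in M$ to a basis and add large multiples of $\lambda_1$ to the other vectors.

**1.2 Quantum enveloping algebras.** Let $U_q$ be the $\mathbb C(q)$-algebra generated by $E_i,F_i$ and $L_\mu$ ($\mu\in M$), subject to the quantum Serre relations, to $L_0=1$, $L_\mu L_\nu=L_{\mu+\nu}$, and to
$$L_\mu E_iL_{-\mu}=q^{(\mu|\alpha_i)}E_i,\qquad L_\mu F_iL_{-\mu}=q^{-(\mu|\alpha_i)}F_i,\qquad [E_i,F_j]=\delta_{ij}\frac{L_{\alpha_i}-L_{-\alpha_i}}{q^{d_i}-q^{-d_i}}.$$
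Its coproduct is
$$\Delta E_i=E_i\otimes1+L_{\alpha_i}\otimes E_i,\qquad \Delta F_i=F_i\otimes L_{-\alpha_i}+1\otimes F_i,\qquad \Delta L_\mu=L_\mu\otimes L_\mu .$$
We write $\sigma$ for the flip and $\Delta^{\rm op}=\sigma\Delta$. Let $E_\alpha,F_\alpha$ be Lusztig's root vectors for a fixed convex order, and set $\overline E_\alpha=(q_\alpha-q_\alpha^{-1})E_\alpha$, $\overline F_\alpha=(q_\alpha-q_\alpha^{-1})F_\alpha$.

We grade $U_q$ by $\deg E_i=1$, $\deg F_i=-1$, $\deg L_\mu=0$. Thus $U_q^{\otimes m}$ is $\mathbb Z^m$-graded, and "homogeneous" refers to this multigrading.

**1.3 The *R*-matrix action.** Setting $q=e^h$ embeds $U_q$ in $U_h[h^{-1}]$, where $U_h$ is the $h$-adic quantum group. We use two standard facts (cf. [Dr], [KiR], [LS], [CP]).

First, every finite dimensional simple $\mathfrak g$-module deforms to a $U_h$-module, free over $\mathbb C[[h]]$, with the same weights and multiplicities.

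Second, $U_h$ is quasitriangular, with *R*-matrix the ordered product
$$R=\Big(\prod_{\alpha\in\Phi^+}\Theta_\alpha\Big)\kappa,\qquad \Theta_\alpha=\sum_{k\ge0}\frac{(q_\alpha w_\alpha)^k}{(1-q_\alpha^2)\cdots(1-q_\alpha^{2k})},\qquad w_\alpha=\overline E_\alpha\otimes\overline F_\alpha .$$
Here $\kappa$ is the Cartan factor, acting by $q^{-(\mu|\nu)}$ on vectors of weight $(\mu,\nu)$. In particular $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$.

Put $\mathcal R=\operatorname{Ad}R$. Then $\mathcal R=\sum_{k\ge0}\mathcal R^{[k]}$, where $\mathcal R^{[k]}$ is a linear endomorphism of $U_q^{\otimes2}$ of multidegree $(k,-k)$. The inverse $\mathcal R^{-1}$ has a similar expansion. For $a$ of weight $\beta$, the term $\mathcal R^{[0]}=\operatorname{Ad}\kappa$ is given by
$$\mathcal R^{[0]}(a\otimes1)=a\otimes L_{-\beta},\qquad \mathcal R^{[0]}(1\otimes a)=L_{-\beta}\otimes a. \tag{1.1}$$
Quasitriangularity gives the *braiding identities* (cf. [Re]):
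$$\begin{gathered}
\mathcal R\,\Delta=\Delta^{\rm op},\qquad \mathcal R_{12}\mathcal R_{13}\mathcal R_{23}=\mathcal R_{23}\mathcal R_{13}\mathcal R_{12},\\
(\Delta\otimes{\rm id})\,\mathcal R=\mathcal R_{13}\mathcal R_{23}\,(\Delta\otimes{\rm id}),\qquad ({\rm id}\otimes\Delta)\,\mathcal R=\mathcal R_{13}\mathcal R_{12}\,({\rm id}\otimes\Delta).
\end{gathered}\tag{1.2}$$
Applied to a given element, each side has finitely many terms in each multidegree. So these identities hold, multidegree by multidegree, in the ordinary tensor powers of $U_q$.

**1.4 Roots of 1.** Let $\ell\ge1$ be odd and prime to all $d_i$ (see Remark 4.5), and let $\varepsilon$ be a primitive $\ell$-th root of 1. The local ring $\mathcal O=\mathbb C[q]_{(q-\varepsilon)}$ has uniformizer $\pi=q^{\ell^2}-1$. Let $\mathcal U$ be the $\mathcal O$-algebra generated by all $\overline E_\alpha,\overline F_\alpha,L_\mu$, and put $U_\varepsilon=\mathcal U/\pi\mathcal U$. The centre $Z_\varepsilon$ of $U_\varepsilon$ carries the Poisson bracket
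$$\{a,b\}=\pi^{-1}[\tilde a,\tilde b]\bmod\pi,$$
where $\tilde a,\tilde b$ are arbitrary lifts. We recall the structure theory of De Concini, Kac and Procesi ([DK], [DKP], and [DP], §§ 12, 19).

*(a)* $\mathcal U$ is a Hopf algebra, free over $\mathcal O$ on the ordered monomials in $\overline F_\alpha,L_\mu,\overline E_\alpha$. If $\ell>1$, then $U_\varepsilon$ is generated by the $E_i,F_i,L_\mu$.

*(b)* The elements $x_\alpha=\overline E_\alpha^{\,\ell}$, $y_\alpha=\overline F_\alpha^{\,\ell}$, $z_\mu=L_\mu^\ell$ are central in $U_\varepsilon$. They generate a subalgebra $Z_0\cong\mathbb C[x_\alpha,y_\alpha]\otimes\mathbb C[M]$. Over $Z_0$, the algebra $U_\varepsilon$ has a finite homogeneous basis containing 1.

*(c)* $Z_0$ is a Poisson Hopf algebra whose structure, in the coordinates $x_\alpha,y_\alpha,z_\mu$, does not depend on $\varepsilon$. Thus $Z_0\cong U_1=\mathbb C[H]$, where $H$ is the dual Poisson group.

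## § 2 The logarithm of a *q*-exponential

**Lemma 2.1.** *We have*
$$\log\Theta_\alpha=\sum_{k\ge1}c_{\alpha,k}\,w_\alpha^k,\qquad c_{\alpha,k}=\frac1{k\,(q_\alpha^{-k}-q_\alpha^{k})}.$$
*If $\ell\nmid k$, then $c_{\alpha,k}\in\mathcal O$. If $k=\ell r$, then $\pi c_{\alpha,k}\in\mathcal O$, and its value at $\varepsilon$ is $-1/(2d_\alpha r^2)$.*

*Proof.* The formula is classical. The series $e(u)=\sum_k u^k/\big((1-p)\cdots(1-p^k)\big)$ satisfies $e(pu)=(1-u)e(u)$. Taking logarithms gives $\log e(u)=\sum_{k\ge1}u^k/\big(k(1-p^k)\big)$. Now put $p=q_\alpha^2$ and $u=q_\alpha w_\alpha$.

If $\ell\nmid k$, then $\varepsilon^{2d_\alpha k}\ne1$. If $k=\ell r$, write $q=\varepsilon e^t$. To first order in $t$, we have $\pi=\ell^2t$ and $k(q_\alpha^{-k}-q_\alpha^k)=-2d_\alpha\ell^2r^2t$. $\square$

## § 3 Braiding of the specialized algebras

**3.1 Completions.** Put
$$Z_m=Z_0^{\otimes m}\ \subseteq\ C_m=Z_\varepsilon^{\otimes m}\ \subseteq\ A_m=U_\varepsilon^{\otimes m}\qquad(m\ge1),$$
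and omit the index when $m=2$. Thus $C_m$ is the centre of $A_m$. Let $\mathfrak m\subset Z_m$ be the ideal of the unit of $H^m$. It is generated by the $x_\alpha$, $y_\alpha$, $z_\mu-1$ in all tensor factors.

A hat denotes $\mathfrak m$-adic completion. The ring $\widehat Z_m$ is a power series ring, and $\widehat Z_m$, $\widehat C_m$ are closed in $\widehat A_m=\widehat Z_m\otimes_{Z_m}A_m$. The Poisson bracket extends to them by continuity.

The basis in 1.4(b) has two consequences. First, for every ring $Z\subseteq B\subseteq\widehat Z$,
$$BA\cong B\otimes_ZA,\qquad BA\cap\widehat Z=B. \tag{3.1}$$
Second, homogeneous elements of $A_m$ tend to 0 as their multidegree tends to infinity. Indeed, their coordinates are then combinations of monomials with more and more factors $x_\alpha,y_\alpha$. Hence a series with finitely many terms in each multidegree converges in $\widehat A_m$ and may be rearranged freely.

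**Proposition 3.2** (cf. [Re]; [Ga], § 3). *The maps $\mathcal R^{[k]}$ preserve $\mathcal U^{\otimes2}$. The sum of their specializations defines a continuous automorphism $\mathcal R_\varepsilon$ of $\widehat A$ satisfying (1.2). It restricts to Poisson automorphisms of $\widehat C$ and $\widehat Z$. The restriction to $\widehat Z$ is independent of $\varepsilon$ and differs from $\sigma$.*

*Proof.* By Lemma 2.1,
$$\mathcal R=\prod_\alpha\exp\Big(\sum_{k\ge1}c_{\alpha,k}\operatorname{ad}w_\alpha^k\Big)\circ\mathcal R^{[0]} .$$
Each homogeneous component of this expression is a finite sum. Consider one derivation $c_{\alpha,k}\operatorname{ad}w_\alpha^k$.

- If $\ell\nmid k$, it preserves $\mathcal U^{\otimes2}$. Its specialization is inner, so it kills $C$.
- If $k=\ell r$, then $w_\alpha^k$ specializes to the central element $(x_\alpha\otimes y_\alpha)^r$. So $\pi^{-1}\operatorname{ad}w_\alpha^k$ preserves $\mathcal U^{\otimes2}$, and hence so does our derivation. On $C$ it specializes to $-\{(x_\alpha\otimes y_\alpha)^r,\,\cdot\,\}/(2d_\alpha r^2)$.

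Thus all components of $\mathcal R^{\pm1}$ specialize, and the specializations preserve $C$ and $Z$. On these two algebras,
$$\mathcal R_\varepsilon=\prod_\alpha\exp\Big(-\frac1{2d_\alpha}\sum_{r\ge1}\frac1{r^2}\big\{(x_\alpha\otimes y_\alpha)^r,\,\cdot\,\big\}\Big)\circ\mathcal R^{[0]}. \tag{3.2}$$

By 3.1, the specialized series for $\mathcal R^{\pm1}$ define homomorphisms $A\to\widehat A$. They send the generators of $\mathfrak m$ into $\mathfrak m\widehat Z$, because they preserve total degree, $\mathcal R^{[0]}$ fixes the $z_\mu$, and homogeneous elements of $Z$ of nonzero multidegree lie in $\mathfrak m$. So they extend continuously to $\widehat A$. By 1.3 and 3.1, the extensions are mutually inverse and (1.2) holds.

Dividing $\mathcal R[\tilde a,\tilde b]=[\mathcal R\tilde a,\mathcal R\tilde b]$ by $\pi$ and specializing shows that $\mathcal R_\varepsilon$ is Poisson on $\widehat C$. By (1.1) and 1.4(c), formula (3.2) on $Z$ does not depend on $\varepsilon$. Finally, $\mathcal R_\varepsilon(z_\mu\otimes1)\equiv z_\mu\otimes1$ modulo the $x$'s and $y$'s, so $\mathcal R_\varepsilon\ne\sigma$ on $\widehat Z$. $\square$

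Convergence rests on the next two lemmas.

**Lemma 3.3.** *For dominant $\lambda\in M$, the series $\mathcal R(L_{-2\lambda}\otimes1)$ and $\mathcal R^{-1}(L_{2\lambda}\otimes1)$ are finite sums. In particular, their specializations lie in $A$.*

*Proof.* Write the Yang–Baxter equation as
$$R_{13}\,(R_{23}R_{12}^{-1})\,R_{13}^{-1}=R_{12}^{-1}R_{23}.$$
Let the middle factor act on a module $V$ as in 1.3, with a weight basis listed by non-increasing height. Then $R_{23}$ becomes an upper triangular matrix $T^+$, and $R_{12}^{-1}$ a lower triangular matrix $T^-$, both with entries in $U_h^{\widehat\otimes2}$. At a basis vector of weight $\nu$, their diagonal entries are $1\otimes L_{-\nu}$ and $L_\nu\otimes1$ respectively. All their entries are finite sums of homogeneous elements, since $V$ has finitely many weights. The equation now says that, entry by entry,
$$\mathcal R(T^+T^-)=T^-T^+ .$$

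If $V$ has lowest weight $-\lambda$, the last diagonal entry of $T^+T^-$ is $L_{-\lambda}\otimes L_\lambda$. So $\mathcal R(L_{-\lambda}\otimes L_\lambda)$ is a finite sum. If $V$ has highest weight $\lambda$, the first diagonal entry of $T^-T^+$ is $L_\lambda\otimes L_{-\lambda}$. So $\mathcal R^{-1}(L_\lambda\otimes L_{-\lambda})$ is a finite sum. It remains to multiply by $\Delta(L_{-\lambda})$, respectively $\Delta(L_\lambda)$, which $\mathcal R$ fixes. $\square$

**Lemma 3.4.** *If $\ell>1$, then $A$ is generated by $\Delta(U_\varepsilon)$ and the elements $L_\mu\otimes1$. The same holds with $\Delta^{\rm op}$ in place of $\Delta$.*

*Proof.* The subalgebra generated contains $1\otimes L_\mu=\Delta(L_\mu)(L_{-\mu}\otimes1)$. With $K=L_{\alpha_i}\otimes1$, it also contains
$$K\Delta(E_i)K^{-1}-\Delta(E_i)=(\varepsilon^{2d_i}-1)\,E_i\otimes1,$$
$$K\Delta(F_i)K^{-1}-\Delta(F_i)=(\varepsilon^{-2d_i}-1)\,F_i\otimes L_{-\alpha_i}.$$
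Since $\varepsilon^{2d_i}\ne1$, it contains both summands of $\Delta E_i$ and of $\Delta F_i$. By 1.4(a) it is all of $A$. Applying $\sigma$ gives the second claim. $\square$

**Remark 3.5.** That the pole of $\log R$ acts through a dilogarithm Hamiltonian is Reshetikhin's idea [Re]. A completion at the unit of $H$ is used in [KaR1]. The matrix identity in Lemma 3.3 is the zero curvature relation of [BS] and [Ts]. For $\mathfrak{gl}_n$ and generic $q$, Tsuboi solves it in full by Gauss decomposition, and he notes the appearance of square roots. Lemma 3.3 is also a form of the local ad-finiteness of $L_{-2\lambda}$ found by Joseph and Letzter [JL]. For $\mathfrak{gl}_2$, Kashaev and Reshetikhin [KaR2] use the coproduct to recover some values of $\mathcal R$ from others. The point of Lemma 3.4 is that a corner entry of the matrix identity is enough, in every type.

## § 4 Convergence and geometry of the braiding at roots of 1

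**4.1 The coverings.** We view $A$ and $C$ as the algebras of sections of two bundles of algebras over $H\times H=\operatorname{Spec}Z$. Pulling them back to a covering means extending scalars from $Z$. Define units of $\widehat Z$ by
$$s_i=\mathcal R_\varepsilon(z_{-\lambda_i}\otimes1),\qquad s_i'=\mathcal R_\varepsilon^{-1}(z_{\lambda_i}\otimes1)\qquad(i=1,\dots,n),$$
and set
$$B=Z[s_1^{\pm1},\dots,s_n^{\pm1}],\qquad B'=Z[s_1'^{\,\pm1},\dots,s_n'^{\,\pm1}],\qquad X=\operatorname{Spec}B,\qquad X'=\operatorname{Spec}B'.$$
By Proposition 3.2, none of these depends on $\varepsilon$.

**Theorem 4.2.**

*(i) The elements $f_i=s_i^2$ and $f_i'=s_i'^{\,2}$ are regular functions on $H\times H$. The varieties $X$ and $X'$ are connected étale coverings, of degree dividing $2^n$, of the open sets $\{f_1\cdots f_n\ne0\}$ and $\{f_1'\cdots f_n'\ne0\}$ respectively.*

*(ii) $\mathcal R_\varepsilon$ restricts to an algebra isomorphism $B'\otimes_ZA\to B\otimes_ZA$, and to Poisson isomorphisms $B'\otimes_ZC\to B\otimes_ZC$ and $B'\to B$.*

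*(iii) The resulting Poisson isomorphism $\mathcal R^*\colon X\to X'$ is independent of $\ell$ and $\varepsilon$, and does not lift the flip. If $p$ lies over $(a,b)\in H\times H$ and $\mathcal R^*(p)$ lies over $(a',b')$, then $a'b'=ba$.*

*Proof.* Suppose first that $\ell>1$. By Lemma 3.3, $D_i=\mathcal R_\varepsilon(L_{-2\lambda_i}\otimes1)$ lies in $A$. Hence
$$s_i^2=D_i^{\,\ell}\in A\cap\widehat Z=Z .$$
As $\ell$ is odd, we may write $L_{\pm\lambda_i}=z_{\lambda_i}\,L_{-2\lambda_i}^{(\ell\mp1)/2}$. Therefore
$$\mathcal R_\varepsilon(L_{\pm\lambda_i}\otimes1)=s_i^{-1}D_i^{(\ell\mp1)/2}\in BA .$$
Also $\mathcal R_\varepsilon(\Delta U_\varepsilon)=\Delta^{\rm op}U_\varepsilon\subseteq A$. Lemma 3.4 now gives $\mathcal R_\varepsilon(A)\subseteq BA$. Since $\mathcal R_\varepsilon(s_i'^{\,\pm1})=z_{\pm\lambda_i}\otimes1\in A$, we get $\mathcal R_\varepsilon(B'A)\subseteq BA$.

The same argument, with $\mathcal R_\varepsilon^{-1}$, $-\lambda_i$, $\Delta^{\rm op}$ in place of $\mathcal R_\varepsilon$, $\lambda_i$, $\Delta$, gives $s_i'^{\,2}\in Z$ and $\mathcal R_\varepsilon^{-1}(BA)\subseteq B'A$. Thus
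$$\mathcal R_\varepsilon(B'A)=BA. \tag{4.1}$$
Intersecting with $\widehat Z$ and using (3.1) gives $\mathcal R_\varepsilon(B')=B$.

The assertions $s_i^2,s_i'^{\,2}\in Z$ and $\mathcal R_\varepsilon(B')=B$ involve only $\mathcal R_\varepsilon|_{\widehat Z}$, which is independent of $\varepsilon$. So they hold for $\ell=1$ too, and then so does (4.1), because $A=Z$.

The equations $t_i^2=f_i\ne0$ define a smooth variety, which is an étale $(\mathbb Z/2)^n$-covering of $\{f_1\cdots f_n\neq0\}$. Via $t_i\mapsto s_i$, the ring $B$ is a quotient of its coordinate ring. As $B$ is a domain containing $Z$, the variety $X$ is a connected component of this covering. The same applies to $X'$, which proves (i).

In particular $B$ and $B'$ are flat over $Z$. So the centres of $BA$ and $B'A$ are $B\otimes_ZC$ and $B'\otimes_ZC$, and (4.1) matches them. These centres, and $B$ and $B'$, are Poisson subalgebras of $\widehat C$, because $\{s,c\}=\{s^2,c\}/2s$ for every unit $s$. Proposition 3.2 now gives the rest of (ii) and (iii). The equality $a'b'=ba$ is dual to $\mathcal R_\varepsilon\Delta=\Delta^{\rm op}$. $\square$

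Since $f_i=1$ at the unit of $H\times H$, the element $s_i$ is the binomial series of $\sqrt{f_i}$. So every series $\mathcal R_\varepsilon(a)$, $a\in A$, converges near the unit and continues to a regular section over $X$.

We now derive Theorems 4.3–4.5 of [Ga]. They are phrased in terms of an "$N$-fold ramified covering", with $N=2\ell$ or $N=2$, which is not constructed there. Their proofs express each factor $\operatorname{Ad}\Theta_\alpha$ rationally through the generators and $(1-x_\alpha\otimes y_\alpha)^{1/N}$, so composing the factors extracts $N$-th roots repeatedly.

Accordingly, let $\Omega_m^{(N)}$ be the smallest subfield of $\operatorname{Frac}\widehat Z_m$ that contains $Z_m$ and contains an element $u\in\operatorname{Frac}\widehat Z_m$ whenever it contains $u^N$. It is the function field of a tower of cyclic ramified coverings of $H^m$, each of degree dividing $N$. Remark 4.4 shows that the tower cannot be replaced by one covering of finite degree.

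**Theorem 4.3** (cf. [Ga], Theorems 4.3–4.5). *Let $N$ be even, for instance $N=2\ell$ or $N=2$, and write $\Omega_m=\Omega_m^{(N)}$.*

*(i) $\mathcal R_\varepsilon$ is a birational automorphism of the pulled back bundle, that is, an automorphism of $\Omega_2\otimes_ZA$. It restricts to Poisson automorphisms of $\Omega_2\otimes_ZC$ and $\Omega_2$.*

*(ii) These automorphisms differ from the flip and satisfy (1.2). The one on $\Omega_2$ is independent of $\ell$ and $\varepsilon$, and so equals $\mathcal R_1$.*

*(iii) The operators $\sigma_{j,j+1}\,(\mathcal R_\varepsilon)_{j,j+1}$ define actions of the braid group on $m$ strands on $\Omega_m\otimes_{Z_m}A_m$, on $\Omega_m\otimes_{Z_m}C_m$ and on $\Omega_m$.*

*Proof.* Let $\phi\colon\widehat A_m\to\widehat A_{m'}$ be one of the following maps: $(\mathcal R_\varepsilon^{\pm1})_{jk}$, a permutation of the factors, $\Delta\otimes{\rm id}$, or ${\rm id}\otimes\Delta$. It embeds $\widehat Z_m$ in $\widehat Z_{m'}$ (for the last two, the counit gives a left inverse). So it extends over the fraction fields.

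Since $N$ is even, $s_i,s_i'\in\Omega_2$. By Theorem 4.2,
$$\phi(Z_m)\subseteq\Omega_{m'},\qquad \phi(A_m)\subseteq\Omega_{m'}\otimes_{Z_{m'}}A_{m'}.$$
The field $\{u\in\operatorname{Frac}\widehat Z_m:\phi(u)\in\Omega_{m'}\}$ contains $Z_m$, and contains $u$ whenever it contains $u^N$. Hence it contains $\Omega_m$.

Thus $\phi$ maps $\Omega_m$ into $\Omega_{m'}$, and $\Omega_m\otimes_{Z_m}A_m$ into $\Omega_{m'}\otimes_{Z_{m'}}A_{m'}$. When $\phi$ is invertible, it also preserves the centre $\Omega_m\otimes_{Z_m}C_m$. Now (i) and (ii) follow from Proposition 3.2, and (iii) from the Yang–Baxter identity in (1.2). $\square$

**Remark 4.4 (the coverings cannot be improved).**

*(a) In general no covering of finite degree is mapped to itself.* Take $\mathfrak g=\mathfrak{sl}_2$ and $M=P$. Put $z=z_\omega\otimes1$, $u=z_\omega\otimes z_{-\omega}$ and $w=x_\alpha\otimes y_\alpha$. Since $\{z,w\}=zw$, formulas (1.1) and (3.2) give
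$$\mathcal R_\varepsilon(z)=\frac z{\sqrt{1-w}},\qquad \mathcal R_\varepsilon(u)=\frac u{1-w},\qquad \mathcal R_\varepsilon(w)=\frac{u^2w}{(1-w)^2}.$$
So $z^2/u$ and $t=u+(1-w)/u$ are invariant, and $\mathcal R_\varepsilon(u)=g(u)$ for the Möbius map $g(u)=1/(t-u)$. We have $\operatorname{Frac}Z=F(u)$, where
$$F=\mathbb C(t,\ z,\ x_\alpha\otimes1,\ y_\alpha\otimes1,\ 1\otimes x_\alpha).$$

An extension of $F(u)$ to which $\mathcal R_\varepsilon$ extends as an automorphism contains $\mathcal R_\varepsilon^k(z)/z=\sqrt{g^k(u)/u}$ for every $k$. The point 0 is not periodic under $g$, since $g^k(0)=k/(k+1)$ at $t=2$. So for $k\ge2$ the functions $g^k(u)/u$ have simple zeros at the pairwise distinct points $g^{-k}(0)$. The extension ramifies at infinitely many places, and is therefore infinite.

Hence the theorems of [Ga] cannot be read as providing a self-map of one finite covering. Theorem 4.2 retains the finiteness, and Theorem 4.3 retains the self-map.

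*(b) For $M=P$ the degree of $X$ is exactly $2^n$.* By the formula for $R$, the function $f_i$ is $z_{-2\omega_i}\otimes1$ times a polynomial in the $x_\alpha\otimes1$ and $1\otimes y_\alpha$. Its terms whose weight in the first factor is a multiple of $\alpha_j$ come from $\Theta_{\alpha_j}$ alone. Set all $z_\mu=1$, and $x_\alpha=y_\alpha=0$ for $\alpha\ne\alpha_j$. By (3.2), $f_i$ becomes $(1-x_{\alpha_j}\otimes y_{\alpha_j})^{\delta_{ij}}$. So no nonempty product of distinct $f_i$ is a square, and the degree is $2^n$. As the $s_i$ are themselves values of $\mathcal R_\varepsilon$, no smaller covering will do.

**Remark 4.5 (the hypothesis on $\ell$).** The conditions stated in [Ga] allow one further case: $\mathfrak g$ has a factor $G_2$, and $\ell>3$ is divisible by 3. For the long simple root $\alpha$ of that factor, $e=\overline E_\alpha^{\,\ell/3}$ and $f=\overline F_\alpha^{\,\ell/3}$ are then central. The bracket $\{e,f\}$ is a nonzero multiple of $L_\alpha^{\ell/3}-L_\alpha^{-\ell/3}$, so $\{x_\alpha,y_\alpha\}=9e^2f^2\{e,f\}\notin Z_0$. Thus 1.4(c), which [Ga] also assumes, fails, and the Poisson statements about $Z_0$ have no meaning.

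Convergence still holds in this case. In Lemma 2.1 and Proposition 3.2, split the cases according to whether the order of $\varepsilon^{d_\alpha}$ divides $k$. This yields $\mathcal R_\varepsilon$, Poisson on $\widehat C$. It is continuous because central homogeneous elements of nonzero multidegree are nilpotent modulo $\mathfrak m$. The proof of (4.1) is then unchanged, except that $s_i^2$ and $s_i'^{\,2}$ lie in $C$.

**Remark 4.6 (other approaches).** In [Ga] each factor $\operatorname{Ad}\Theta_\alpha$ is summed separately. This requires the asymptotics of $(z;q)_\infty$, the convergence of the quantum coadjoint action from [DK], a reduction to rank two, and case by case computations, which are omitted there for $B_2$ and $G_2$. Here Lemmas 2.1, 3.3 and 3.4 take their place. On the formal dual group, the braiding is identified in [EGH] with the map of Weinstein and Xu [WX], a result that concerns only the commutative specialization. For generic $q$, conjugation by $R$ is described by cluster mutations in [SS] and [Ip], after embedding the quantum group in a quantum torus. None of these results is used above.
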